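\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}

\DeclareMathOperator{\rt}{rt}
\newcommand{\Cerny}{\v{C}ern\'{y}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Sharp reset bounds]{Sharp reset bounds for automata \\ respecting intervals of an arbitrary digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grech and Kisielewicz proved that the \Cerny{} conjecture lifts from a natural quotient to any strongly connected automaton respecting the intervals of a digraph with dense strong components. We remove both hypotheses, density and strong connectivity, and determine exactly how far the reset threshold can exceed that of the quotient. For weakly connected digraphs with at least four vertices, only the \Cerny{} automaton attains the conjectured bound. For strongly connected automata we prove a further estimate, which gives reset words of length $O(n^{5/3}\log^{1/3}n)$ in the weakly monotonic case.
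\end{abstract}

\maketitle

An automaton $A=\langle Q,\Sigma,\delta\rangle$ is always finite, deterministic and complete. We write $qw$ for the state reached from $q$ by reading $w\in\Sigma^*$, and $Xw$ and $Xw^{-1}$ for the image and preimage of a set $X\subseteq Q$. A word $w$ \emph{collapses} $X$ if $|Xw|=1$. A word collapsing $Q$ is a \emph{reset word}. If there is one, then $A$ is \emph{synchronizing}, and the least length of a reset word is the \emph{reset threshold} $\rt(A)$.
\bigskip

\textbf{Conjecture} (\Cerny) \emph{Every synchronizing automaton $A$ with $N$ states satisfies $\rt(A)\le (N-1)^2$.}
\bigskip

Equality holds for the \emph{\Cerny{} automaton} $\mathcal C_N$ \cite{Cer}. Its state set is $\Z_N$, its letter $a$ sends $0$ to $1$ and fixes the other states, and its letter $b$ adds $1$. The known general upper bounds are cubic, and Volkov \cite{Vol} maintains a list of the classes for which more is known. A recent advance is Zhu's preprint \cite{Zhu} on one-cluster automata. For reductions of the conjecture by congruences, see Rodaro and Venturi \cite{RV}.

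We are concerned with automata that preserve a structure on their states. In 1990, Eppstein \cite{Epp} confirmed the conjecture when the letters preserve a cyclic order, and in 2004 Ananichev and Volkov \cite{AV} allowed them to reverse it as well. In 2007, Trahtman \cite{Tra} used partial orders to treat aperiodic automata. In 2009, Volkov \cite{Vol1} introduced the wider class of weakly monotonic automata, and proved the bound $\lfloor N(N+1)/6\rfloor$ for its strongly connected members. In 2013, Grech and Kisielewicz \cite{GK} brought cyclic and partial orders together in the notion of an automaton \emph{respecting the intervals} of a digraph $D$. The weakly connected components of $D$ then form a congruence $\sim$. Their main theorem says that the conjecture lifts from $A/{\sim}$ to $A$, provided that $A$ is strongly connected and $D$ is \emph{scc-dense}. They remark that strong connectivity is unnecessary for weakly monotonic automata. For general digraphs, the result is still recorded with both hypotheses in \cite[item A4]{Vol}.

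We show that neither hypothesis is needed. If $D$ has $N$ vertices, $n$ strongly connected components and $k$ weakly connected components, then every synchronizing automaton respecting its intervals satisfies
$$\rt(A)\le \rt(A/{\sim})+(N-n)^2+\binom{n-k+1}{2},$$
and this is best possible for all $N\ge n\ge k\ge1$ (Theorem~\ref{main}). The proof rests on a sharp count of the ``convex'' sets in an arbitrary strongly connected digraph. The same count lets us identify the automata attaining the \Cerny{} bound (Theorem~\ref{extremal}). Finally, for strongly connected $A$ we replace the binomial coefficient by $O(n^{5/3}\log^{1/3}n)$ (Theorem~\ref{strong}). This lowers the order of magnitude of Volkov's bound.

\section{Preliminaries}

Let $D$ be a digraph on $Q$. Following \cite{GK}, we call its strongly and weakly connected components \emph{sc-components} and \emph{wc-components}. Write $x\preceq y$ if $D$ has a directed walk, possibly empty, from $x$ to $y$.

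Let $x\ne y$ lie in one sc-component. The \emph{interval} $[x,y]$ consists of the vertices of all walks from $x$ to $y$ in which neither $x$ nor $y$ is an inner vertex. Other vertices may repeat. We put $(x,y)=[x,y]\setminus\{x,y\}$. The digraph is \emph{scc-dense} if $[x,y]\cup[y,x]$ is always the whole sc-component.

The automaton $A$ \emph{respects the intervals} of $D$ if every letter $a$ has the following properties, where in (ii) and (iii) $x$ and $y$ are distinct vertices of one sc-component:
\begin{itemize}
\item[(i)] if $x\preceq y$, then $xa\preceq ya$;
\item[(ii)] if $xa\ne ya$, then $[x,y]a\subseteq[xa,ya]$;
\item[(iii)] if $xa=ya$, then $a$ collapses $[x,y]$ or $[y,x]$.
\end{itemize}
This is the definition of \cite{GK} with the degenerate cases left out. Our upper bounds need less. We say that $A$ \emph{weakly respects} the intervals of $D$ if (i) holds and (iii) holds for every word in place of $a$.

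\begin{Lemma}[\cite{GK}]\label{weak}
If $A$ respects the intervals of $D$, then it weakly respects them.
\end{Lemma}

\begin{proof}
If $xw=yw$, write $w=uav$ with $xu\ne yu$ and $xua=yua$. Repeated use of (ii) gives $[x,y]u\subseteq[xu,yu]$ and $[y,x]u\subseteq[yu,xu]$. Now apply (iii) to $xu$ and $yu$.
\end{proof}

By (i), the partitions into sc-components and into wc-components are congruences of $A$. We denote them by $\approx$ and $\sim$, respectively. The quotient $A/{\approx}$ preserves the partial order induced by $\preceq$, so we begin with partial orders.

The \emph{components} of a poset are those of its comparability graph. A poset with $n$ elements and $k$ components has \emph{excess} $n-k$. The next lemma uses the device of sending maximal states to minimal ones, as in \cite{Tra,Vol1,GK}.

\begin{Lemma}\label{scorder}
Let a strongly connected automaton preserve a partial order of excess $e$. Then each component $B$ is collapsed by some word of length at most $\binom{e+1}{2}$. If there is a one-element component, then length $e$ suffices.
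\end{Lemma}

\begin{proof}
Suppose that there is a one-element component. A shortest word taking $B$ to such a component leads it through pairwise different larger components, and there are at most $e$ of these.

Otherwise $e\ge k$, where $k$ is the number of components. A word of length at most $k-1$ takes $B$ into a smallest component $B_0$, and $|B_0|\le(e+k)/k$. No element of $B_0$ is both maximal and minimal. Reversing the order if necessary, we may assume that $B_0$ has $p\le|B_0|/2$ maximal elements $x_1,\dots,x_p$.

At most $e$ states are not minimal, so any state can be sent to a minimal one by at most $e$ letters. Do this in turn for the current images of $x_1,\dots,x_p$. The resulting word collapses each set $\{x: x\le x_i\}$. Hence it merges any two comparable elements of $B_0$, and so it collapses $B_0$. The total length is at most
$$k-1+\frac{e(e+k)}{2k}=\binom{e+1}{2}-(k-1)\Big(\frac{e^2}{2k}-1\Big)\le\binom{e+1}{2},$$
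because either $k=1$ or $e\ge k\ge2$.
\end{proof}

To dispense with strong connectivity we add Rystsov's argument for automata with zero \cite{Rys}.

\begin{Prop}\label{order}
Let a synchronizing automaton $A$ preserve a partial order of excess $e$, and let $\sim$ be the partition into components. Then $\rt(A)\le\rt(A/{\sim})+\binom{e+1}{2}$.
\end{Prop}

\begin{proof}
Let $S$ be the set of states reachable from every state. It is nonempty and forms a strongly connected subautomaton. Let $U$ be the union of the components meeting $S$, let $k_0$ be their number, and put $t=|U\setminus S|$. The set $U$ is closed under all letters, and a shortest reset word of $A/{\sim}$ takes $Q$ into a component $B\subseteq U$.

Suppose that a set $X\subseteq U$ has $j\ge1$ states outside $S$. A shortest path of transitions from $X\setminus S$ to $S$ meets $X\setminus S$ only once, so its length is at most $t-j+1$. Its label maps $X$ to a set with fewer than $j$ states outside $S$. Consequently $Bu\subseteq S$ for a word $u$ of length at most $\binom{t+1}{2}$.

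The set $Bu$ is connected in the order induced on $S$, so it lies in one component of that order. This order has at least $k_0$ components, and its excess $e'$ therefore satisfies $t+e'\le|U|-k_0\le e$. By Lemma~\ref{scorder}, $B$ is collapsed by a word of length at most $\binom{t+1}{2}+\binom{e'+1}{2}\le\binom{e+1}{2}$.
\end{proof}

\section{Convex sets in digraphs}

In this section $D$ is a strongly connected digraph on a set $C$ of $c$ vertices. Call $F\subseteq C$ \emph{convex} if, for all distinct $x,y\in F$, it contains $[x,y]$ or $[y,x]$. In a directed cycle the convex sets are the arcs, including $\emptyset$ and $C$. Exactly $(c-1)^2$ of them have two or more elements.

Density is used in \cite{GK} to enclose each collapsed set in a collapsed interval. Without density, convex sets need not be intervals. For instance, attach a cycle of length two at each vertex of a directed triangle: the triangle is then convex, but is not an interval. We shall therefore count the convex sets without describing them.

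For distinct vertices $x,y,z$, write $x|y|z$ if every walk from $x$ to $z$ visits $y$. Observe that $z\in[x,y]$ exactly when some walk from $x$ to $z$ avoids $y$ and some walk from $z$ to $y$ avoids $x$. This gives the first of the following facts. The second follows by looking at a shortest walk from $x$ to $z$.
\begin{itemize}
\item[(a)] $z\notin[x,y]$ if and only if $x|y|z$ or $z|x|y$.
\item[(b)] If $x|y|z$, then $y\in[x,z]$. That is, some walk from $x$ to $y$ avoids $z$, and some walk from $y$ to $z$ avoids $x$.
\end{itemize}

We abbreviate $F\cup\{z\}$ to $F+z$. For $T\subseteq C$, a set $F\subseteq C\setminus T$ is \emph{$T$-convex} if $F\cup T'$ is convex for every $T'\subseteq T$.

\begin{Lemma}\label{two}
If $(y,z)$ and $(z,y)$ are both nonempty, then at most two sets are $\{y,z\}$-convex.
\end{Lemma}

\begin{proof}
Let $S=\{t: z|t|y\}$. By (b), $S\subseteq(z,y)$.
\medskip

\noindent\emph{Claim. If $F$ is $\{y,z\}$-convex and $(y,z)\subsetneq F$, then $F=S$.}
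\medskip

Take any $s\in(y,z)$ and $t\in F\setminus(y,z)$. It suffices to show that $s,t\in S$ and $S\subseteq F$. By (a), either $y|z|t$ or $t|y|z$. Reversing all edges and exchanging the names of $y$ and $z$ interchanges these cases, while it leaves $(y,z)$, $S$ and convexity unchanged. So assume $y|z|t$. Then $z\in[y,t]$, and convexity of $F+y$ gives
\begin{equation}\label{ty}
[t,y]\subseteq F+y.
\end{equation}

Some walk from $y$ to $s$ avoids $z$. Since $y|z|t$, this walk also avoids $t$, and moreover $s|z|t$. Thus $z\in[s,t]$, and convexity of $F$ gives $[t,s]\subseteq F$. In particular $y\notin[t,s]$, so $t|s|y$ or $y|t|s$. The walk just mentioned excludes the latter, and hence $t|s|y$.

By (b), some walk from $t$ to $s$ avoids $y$. So does some walk from $s$ to $z$, and therefore $t|y|z$ fails. But $z\notin[t,y]$ by \eqref{ty}, so (a) gives $z|t|y$. Together with $t|s|y$ this yields $z|s|y$. Thus $s,t\in S$.

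Applying (b) to $z|t|y$ and to $y|z|t$, we find a walk from $t$ to $y$ avoiding $z$ and a walk from $y$ to $z$ avoiding $t$. Hence $y\in[t,z]$, and convexity of $F+z$ gives $[z,t]\subseteq F+z$. By this and \eqref{ty}, some walk from $z$ through $t$ to $y$ stays in $F+y+z$. It visits every vertex of $S$, so $S\subseteq F$. The claim is proved.
\medskip

Every $\{y,z\}$-convex set contains $(y,z)$ or $(z,y)$. If each of them equals one of these two sets, we are done. Otherwise, by symmetry, we may assume that one of them properly contains $(y,z)$. The claim gives $(y,z)\subsetneq S\subseteq(z,y)$. Hence every $\{y,z\}$-convex set contains $(y,z)$, and by the claim it equals $(y,z)$ or $S$.
\end{proof}

For $z\in C$, let $D^z$ be the digraph obtained by adding an edge $x\to y$ whenever $x\to z\to y$, and then deleting $z$. Its walks arise from those of $D$ by erasing the visits to $z$. So $D^z$ is strongly connected, and its intervals are the sets $[x,y]\setminus\{z\}$. In particular, if $F$ is convex in $D$, then $F\setminus\{z\}$ is convex in $D^z$. We combine this with an identity familiar from the proof of the Sauer--Shelah lemma: for any family $\mathcal F$ of subsets of $C$,
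\begin{equation}\label{trace}
|\mathcal F|=\big|\{F\setminus\{z\}:F\in\mathcal F\}\big|+\big|\{F\in\mathcal F: z\notin F,\ F+z\in\mathcal F\}\big|.
\end{equation}

\begin{Lemma}\label{one}
If $c\ge2$ and $z\in C$, then at most $2(c-1)$ sets are $\{z\}$-convex.
\end{Lemma}

\begin{proof}
We use induction on $c$. Suppose first that $(y,z)$ and $(z,y)$ are both nonempty for some $y\ne z$, so that $c\ge3$. Apply \eqref{trace} to the family of $\{z\}$-convex sets, deleting the vertex $y$. The first term is at most $2(c-2)$ by induction applied to $D^y$. The second is at most $2$ by Lemma~\ref{two}.

In the remaining case, which includes $c=2$, every $y\ne z$ belongs to
$$I=\{y:(y,z)=\emptyset\}\quad\text{or}\quad O=\{y:(z,y)=\emptyset\}.$$
There is an edge $y\to z$ for $y\in I$, and an edge $z\to y$ for $y\in O$. Form an undirected graph $\Gamma$ on $C\setminus\{z\}$ by joining $x$ and $y$ if $z\notin[x,y]$ or $z\notin[y,x]$. Convex sets avoiding $z$ are cliques of $\Gamma$. We show that $\Gamma$ is a forest, which bounds the number of its cliques by $1+(c-1)+(c-2)=2(c-1)$.

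Let $z\notin[x,y]$. We assert that
\begin{equation}\label{io}
x\in O\setminus I,\qquad y\in I\setminus O,\qquad\text{some walk from $x$ to $y$ avoids $z$}.
\end{equation}
If $x|y|z$, then (b) provides the walk and shows that $y\in(x,z)$. Hence $x\in O\setminus I$. The edge $z\to x$ followed by the walk shows that $x\in(z,y)$, so $y\in I\setminus O$. The case $z|x|y$ is dual.

Suppose that $x|y|z$ and that $x$ has a neighbour $y'\ne y$ in $\Gamma$. By \eqref{io}, $y'\in I$ and some walk from $x$ to $y'$ avoids $z$. This walk can be extended by the edge $y'\to z$, so it visits $y$. Then $y'\in(y,z)$, contrary to $y\in I$. Thus $x$ has degree one. Dually, $y$ has degree one if $z|x|y$. Every edge of $\Gamma$ therefore has an end of degree one, and $\Gamma$ is a forest.
\end{proof}

\begin{Prop}\label{count}
A strongly connected digraph on $c$ vertices has at most $(c-1)^2$ convex sets with two or more elements. If equality holds and $c\ge3$, then the vertices can be cyclically ordered so that each interval $[x,y]$ is the arc from $x$ to $y$.
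\end{Prop}

\begin{proof}
Let $f(D)$ be the number of all convex sets. By \eqref{trace} and Lemma~\ref{one}, $f(D)\le f(D^z)+2(c-1)$ for every $z$. As $f(D)=2$ for $c=1$, we get $f(D)\le c^2-c+2$. Discarding the $c+1$ sets with at most one element gives the bound.

Equality passes from $D$ to every $D^z$, and so to the digraph obtained by eliminating all but any three vertices. In that digraph all eight subsets are convex. A strongly connected digraph on three vertices either contains a directed triangle or is, apart from loops, a path with edges in both directions. The second case is excluded, since the two ends of the path do not form a convex set. So there is a triangle $x\to y\to z\to x$. It gives $y\in[x,z]$, $z\in[y,x]$ and $x\in[z,y]$. Convexity of the pairs gives $y\notin[z,x]$, $z\notin[x,y]$ and $x\notin[y,z]$.

Thus the relation $y\in(x,z)$ assigns one cyclic orientation to each triple. It is a cyclic order once we check that $y\in(x,z)$ and $z\in(x,t)$ imply $y\in(x,t)$. Since $t\notin[x,z]$, we have $x|z|t$ or $t|x|z$. In the first case, a walk from $x$ to $y$ avoiding $z$ also avoids $t$, and some walk from $y$ through $z$ to $t$ avoids $x$. Hence $y\in(x,t)$. In the second case $t|x|y$, because some walk from $y$ to $z$ avoids $x$. Hence $x\in(t,y)$, which is equivalent to $y\in(x,t)$.
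\end{proof}

\section{Main result}

We turn the count into a bound on words by Eppstein's argument \cite{Epp}, which also underlies the \Cerny{} families of \cite{GK}.

\begin{Lemma}\label{fibre}
Let a synchronizing automaton $A$ weakly respect the intervals of a digraph whose sc-components have sizes $c_1,\dots,c_n$. Then
$$\rt(A)\le\rt(A/{\approx})+\sum_{i=1}^n(c_i-1)^2.$$
\end{Lemma}

\begin{proof}
A shortest reset word of $A/{\approx}$ takes $Q$ into an sc-component $C$. Let $w$ be a shortest word collapsing $C$, say $Cw=\{s\}$. For $1\le j\le|w|$ write $w=u_jv_j$ with $|v_j|=j$. The set $Cu_j$ lies in one sc-component. Let $F_j$ consist of the states of that component which $v_j$ sends to $s$.

By (iii) for the word $v_j$, the set $F_j$ is convex in its component. It contains $Cu_j$, so by the choice of $w$ the shortest word collapsing $F_j$ has length exactly $j$. Hence the sets $F_j$ are pairwise different and have at least two elements each. Proposition~\ref{count} gives $|w|\le\sum(c_i-1)^2$.
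\end{proof}

\begin{Theorem}\label{main}
Let $A$ be a synchronizing automaton with $N$ states that respects, or only weakly respects, the intervals of a digraph $D$ with $n$ sc-components and $k$ wc-components. Then
\begin{equation}\label{bound}
\rt(A)\le\rt(A/{\sim})+(N-n)^2+\binom{n-k+1}{2}.
\end{equation}
In particular, $\rt(A/{\sim})\le(k-1)^2$ implies $\rt(A)\le(N-1)^2$. For all $N\ge n\ge k\ge1$, equality holds in \eqref{bound} for some automaton respecting the intervals of such a digraph.
\end{Theorem}

\begin{proof}
The automaton $A/{\approx}$ preserves a partial order of excess $n-k$, and its quotient by the components of this order is $A/{\sim}$. Also $\sum(c_i-1)^2\le(\sum(c_i-1))^2=(N-n)^2$. So \eqref{bound} follows from Proposition~\ref{order} and Lemma~\ref{fibre}. The second assertion follows from
$$(k-1)^2+(N-n)^2+(n-k)^2\le(N-1)^2.$$

For equality we attach Rystsov's automaton \cite{Rys} to that of \Cerny. Put $c=N-n+1$ and $e=n-k$, and let
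$$Q=\Z_c\cup\{r_1,\dots,r_e\}\cup\{s_1,\dots,s_{k-1}\}.$$
The letters $a$ and $b$ act on $\Z_c$ as in $\mathcal C_c$. There are letters $d_1,\dots,d_e$, where $d_1$ sends $r_1$ to $0$ and $d_i$ exchanges $r_{i-1}$ and $r_i$ for $i\ge2$. A letter $g$ sends every $s_j$ to $0$. All other transitions are loops. This automaton is synchronizing. It respects the intervals of the digraph formed by the cycle $x\to x+1$ on $\Z_c$ and the edges $r_i\to0$, which has the required numbers of components.

A reset word collapses $\Z_c$, so it contains at least $(c-1)^2$ letters from $\{a,b\}$. The sum of the indices $i$ with $r_i$ in the current image of $Q$ must fall from $\binom{e+1}{2}$ to $0$. Only the letters $d_i$ change this sum, each by at most one. If $k>1$, the word also contains $g$, and $\rt(A/{\sim})=1$. If $k=1$, then $\rt(A/{\sim})=0$. In both cases equality holds in \eqref{bound}.
\end{proof}

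\section{The extremal case}

\begin{Theorem}\label{extremal}
Let a synchronizing automaton $A$ with $N\ge4$ states respect the intervals of a weakly connected digraph $D$. Then $\rt(A)=(N-1)^2$ if and only if $A$ becomes isomorphic to $\mathcal C_N$ after identity letters and duplicate letters are removed.
\end{Theorem}

\begin{proof}
Only necessity needs proof. Let $\rt(A)=m=(N-1)^2$. For $2\le n\le N$ we have $(N-n)^2+\binom n2<m$, so $D$ is strongly connected by Theorem~\ref{main}. The proof of Lemma~\ref{fibre} yields convex sets $F_j=\{s\}v_j^{-1}$, for $1\le j\le m$, such that the shortest word collapsing $F_j$ has length $j$. By Proposition~\ref{count} we may identify $Q$ with $\Z_N$ so that the intervals are the arcs. Then $F_1,\dots,F_m$ lists each arc with at least two elements exactly once. The list has three properties.
\begin{itemize}
\item[(P1)] Every arc comes after its proper subarcs.
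\item[(P2)] For a letter $a$, if $|F_ja^{-1}|\ge2$, then $F_ja^{-1}=F_i$ with $i\le j+1$.
\item[(P3)] For each $j<m$ there is a letter $a$ with $F_ja^{-1}=F_{j+1}$.
\end{itemize}
Here (P2) holds because $F_ja^{-1}$ is the preimage of $s$ under a word of length $j+1$.

By (P1) we may assume that $F_1=\{0,1\}$. No other listed arc is collapsed by a letter. Hence every letter that is not a permutation merges $0$ with $1$ and merges no other pair. By (ii), every permutation letter is a rotation.

The arc $\{1,2\}$ separates $0$ from $1$, so (P3) provides a letter $b$ acting as $x\mapsto x+r$ with $r\ne0$. By (P2), $F_1b^{-1}=F_2$, so $r$ is the same for all such letters. Let $g\ge2$ be the order of this rotation. Each of its orbits on proper arcs has $g$ members. If $F_j$ is the earliest member of an orbit, then (P2) and induction give $F_{j+i}=F_j-ir$ for $0\le i<g$. So each orbit is a block of consecutive terms of the list.
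\medskip

\noindent\emph{Claim 1. We have $g=N$.}
\medskip

Suppose that $\ell=N/g\ge2$, and let $F_j,\dots,F_{j+g-1}$ be the earliest orbit of arcs of size $\ell$. These arcs partition $Q$. Any larger arc contains two arcs of size $\ell$ from different orbits, so by (P1) its index exceeds $j+g$.

Choose a letter $a$ with $F_{j+g-1}a^{-1}=F_{j+g}$. By (P2), none of the preimages of $F_j,\dots,F_{j+g-1}$ under $a$ has more than $\ell$ elements. Since they partition $Q$, they form an orbit of arcs of size $\ell$. This orbit is $F_{j+g},\dots,F_{j+2g-1}$, which contradicts (P2).
\medskip

Thus $F_1,\dots,F_N$ are the arcs of size two, with $F_{1+i}=\{0,1\}-ir$ and $F_N=\{r,r+1\}$. Let $a$ be a letter that is not a permutation, let $p=0a=1a$, and let $q$ be the state outside $Qa$. An arc of size two containing $p$ but not $q$ has a preimage of size three, so by (P2) it is $F_N$. Hence $q$ is adjacent to $p$, and either $p=r$, $q=r-1$, or $p=r+1$, $q=r+2$.
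\medskip

\noindent\emph{Claim 2. In the first case $r=1$, and $a$ fixes every state except $0$.}
\medskip

By (ii), $a$ preserves the cyclic order of $1,\dots,N-1$, so $xa=x+r-1$ for $x\ne0$. Write $r-1\equiv hr\pmod N$ with $0\le h<N$, and suppose that $r\ne1$. Then $h\ge2$. Whenever $i+h\le N$, we have $F_ia^{-1}=F_{i+h}$, unless $F_{i+h}$ is $\{-1,0\}$ or $\{1,2\}$.

If $r\ne2$, this applies to $F_{1+h}=\{1-r,2-r\}$ and contradicts (P2). If $r=2$, then $N\ge5$ is odd and $h=(N+1)/2$. In this case it applies to $F_{2+h}=\{-3,-2\}$, again contradicting (P2). This proves the claim.
\medskip

The relabelling $x\mapsto1-x$ exchanges the two cases and replaces $r$ by $-r$. So the second case forces $r=-1$, and the two cases cannot both occur. After relabelling if necessary, all non-identity letters act as the letters of $\mathcal C_N$.
\end{proof}

\section{Strongly connected automata}

The examples attaining the binomial term in \eqref{bound} are not strongly connected. We now show that for strongly connected automata this term can be replaced by a subquadratic one.

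Fix a strongly connected automaton with $n\ge2$ states that preserves a partial order, and fix a component $B$. Let $G$ be the comparability graph of $B$ and $d$ its distance. Balls are taken in $G$ and may have any real radius. In this section a walk may pause at a vertex, and pauses count towards its length.

Call a word $u$ \emph{returning} if $Bu\subseteq B$. This holds as soon as $u$ sends one state of $B$ into $B$. A returning word maps walks to walks of the same length, so it does not increase $d$.

\begin{Lemma}\label{contract}
For every $v\in B$ there is a word $w$ of length at most $3n$ such that $vw=v$ and $d(xw,v)\le d(x,v)-1$ for all $x\in B\setminus\{v\}$.
\end{Lemma}

\begin{proof}
Let $w$ send $v$ to a maximal state, then to a minimal state, and then back to $v$, using fewer than $n$ letters each time. Every neighbour of $v$ is merged with $v$ on the way. Now apply $w$ to a shortest path from $v$ to $x$.
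\end{proof}

A ball of radius $\rho$ can therefore be collapsed with $3n\rho$ letters. For large $\rho$ we do better by first destroying the long cycles of $G$, and then folding the image as if it were a tree.

Consider the vector space over $\mathbb F_2$ with the edges of $G$ as a basis. For a walk $P$, let $\overline P$ be the sum of the edges it traverses. Let $Z$ be the span of the vectors of closed walks, and $Z_R$ the span of those of closed walks of length at most $2R$. A returning word acts linearly on the space, sending an edge to its image, or to $0$ if its ends are merged. This action preserves $Z$ and $Z_R$. The next proof uses the greedy spanner of \cite{ADDJS} and a standard ball-growing estimate.

\begin{Lemma}\label{cycles}
For every integer $R\ge\ln n$ there is a returning word $W$ of length at most $6n^2(\ln n)/R$ that maps $Z$ into $Z_R$.
\end{Lemma}

\begin{proof}
Let $w$ be a word from Lemma~\ref{contract}. Since $w^n$ collapses $B$, the action of $w$ on $Z/Z_R$ is nilpotent. So $W=w^\beta$ maps $Z$ into $Z_R$, where $\beta=\dim Z/Z_R$. It remains to show that $\beta\le2n(\ln n)/R$.

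Let $H$ be a maximal spanning subgraph of $G$ with no cycle of length at most $2R$. It is connected, and every other edge of $G$ closes such a cycle with edges of $H$. Thus $Z$ is spanned by $Z_R$ and the cycles of $H$, and $\beta\le|E(H)|-|B|+1$.

Put $\lambda=n^{1/R}$, and let $S_0\subseteq S_1\subseteq\cdots$ be the balls of $H$ around some vertex. There is $j<R$ with $|S_{j+1}|\le\lambda|S_j|$, since otherwise $|S_R|>n$. The edges meeting $S_j$ are exactly those of a breadth-first tree on $S_{j+1}$, because any further one would close a cycle of length at most $2j+2$. So deleting $S_j$ removes at most $\lambda|S_j|-1$ edges. Repeating this in the remaining graph gives $|E(H)|\le\lambda|B|-1$. Hence $\beta\le(\lambda-1)n\le2n(\ln n)/R$.
\end{proof}

The conclusion of the following lemma is a version of Manning's bottleneck property \cite{Man}.

\begin{Lemma}\label{bottle}
Let $\eta\le n$ and $R$ be positive integers with $2nR\le\eta^2$. Let $P$ and $P'$ be walks from $o$ to $x$ such that $\overline P+\overline{P'}\in Z_R$ and $P$ has length at most $d(o,x)+\eta$. Then every vertex $m$ of $P$ is within distance $3\eta$ of a vertex of $P'$.
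\end{Lemma}

\begin{proof}
Suppose that this fails for $m$, and put $h(z)=d(o,z)$. If $P$ is at $z$ after $i$ steps, then $h(z)\le i\le h(z)+\eta$. As $o$ and $x$ lie on $P'$, we have $h(m)>3\eta$ and $h(x)\ge h(m)+d(m,x)-\eta>h(m)$.

Choose an integer $\ell$ with $h(m)-\eta<\ell\le h(m)$ such that $L=\{z:h(z)=\ell\}$ has at most $n/\eta$ vertices. Every visit of $P$ to $L$ occurs within $2\eta$ steps of a visit to $m$. Since $\eta/R\ge2n/\eta$, we have $\lfloor\eta/R\rfloor>n/\eta\ge|L|$. So among the numbers $t=2\eta+jR$, with $0\le j<\lfloor\eta/R\rfloor$, there is one such that
\begin{equation}\label{gap}
\text{no $z\in L$ satisfies } t<d(m,z)\le t+R.
\end{equation}

Call an edge \emph{crossing} if it joins a vertex $z\in L$ to a vertex where $h=\ell-1$, and \emph{marked} if in addition $d(m,z)\le t$. Let $\varphi$ be the linear functional counting marked edges modulo $2$.

A closed walk traverses crossing edges an even number of times. If its length is at most $2R$, then any two of its vertices are within distance $R$. By \eqref{gap}, either all or none of its crossing edges are then marked. Hence $\varphi$ vanishes on $Z_R$.

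On the other hand, $h(o)<\ell\le h(x)$, so $P$ traverses crossing edges an odd number of times. All of them are marked because $t\ge2\eta$. The walk $P'$ has no marked edge because $t<3\eta$. Thus $\varphi(\overline P+\overline{P'})=1$, a contradiction.
\end{proof}

\begin{Lemma}\label{fold}
There is a constant $K_0$ such that the following holds for all sufficiently large $n$ and all $\rho$ with $n^{2/3}\le\rho\le n$. If a word $u$ maps $B$ into a ball of radius $\rho$, then some word of length at most $2|u|+K_0n^3(\ln n)/\rho^2$ maps $B$ into a ball of radius $2\rho/3$.
\end{Lemma}

\begin{proof}
Put $\eta=\lfloor\rho/50\rfloor$, $R=\lfloor\eta^2/(2n)\rfloor$ and $r=\lceil\rho/2\rceil$. For large $n$ we have
$$\eta\ge\rho/100,\qquad R\ge\eta^2/(4n)\ge\ln n,\qquad r+7\eta\le2\rho/3.$$
Lemma~\ref{cycles} gives a word $W$ of length $O(n^3(\ln n)/\rho^2)$.

Let $\Delta_j$ be the diameter of $BuW^j$ with respect to $d$. Since $\Delta_0\le2\rho\le200\eta$, there is $j\le200$ with $\Delta_{j+1}\ge\Delta_j-\eta$. Put $u'=uW^j$, $X=Bu'$ and $\Delta=\Delta_j$. If $\Delta\le2\rho/3$, then $u'$ is the required word. Otherwise choose $o,x\in X$ with $d(oW,xW)\ge\Delta-\eta$, and let $P$ be a shortest path from $o$ to $x$ in $G$. Its length lies between $r$ and $\Delta$. Let $m$ be the vertex of $P$ at distance $r$ from $x$. Then $d(o,m)\le\Delta-r$, and the triangle inequality gives
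\begin{equation}\label{far}
d(oW,mW)\ge\Delta-r-\eta,\qquad d(xW,mW)\ge r-\eta.
\end{equation}

\noindent\emph{Claim. If $y\in X$ and $d(x,y)\le\rho$, then $d(mW,yW)\le r+7\eta$.}
\medskip

Let $P'$ consist of a shortest path from $o$ to $y$ followed by a shortest path from $y$ to $x$. These parts have lengths at most $\Delta$ and $\rho$. As $\overline P+\overline{P'}\in Z$, the images $PW$ and $P'W$ satisfy the hypotheses of Lemma~\ref{bottle}. So $d(mW,pW)\le3\eta$ for some vertex $p$ of $P'$.

If $p$ lies on the first part, then \eqref{far} gives $d(o,p)\ge\Delta-r-4\eta$. If it lies on the second, then $d(x,p)\ge r-4\eta$. In both cases $d(p,y)\le r+4\eta$, and the claim follows.
\medskip

Let $v$ be the centre of a ball of radius $\rho$ containing $Bu$. Choose $x_0\in B$ with $x_0u'=x$, and a word $s$ of length less than $n$ with $vs=x_0$. Every state of $Busu'$ lies in $X$, within distance $\rho$ of $x$. By the claim, $usu'W$ maps $B$ into the ball of radius $2\rho/3$ around $mW$. Its length is at most $2|u|+n+201|W|$, and $n\le n^3/\rho^2$.
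\end{proof}

\begin{Prop}\label{fast}
There is an absolute constant $K$ such that $B$ is collapsed by a word of length at most $Kn^{5/3}(\ln n)^{1/3}$.
\end{Prop}

\begin{proof}
By Lemma~\ref{scorder} we may assume that $n$ is large. Put $\rho_i=(2/3)^in$ and $\rho_*=(n^2\ln n)^{1/3}$. The empty word $u_0$ maps $B$ into a ball of radius $\rho_0$. As long as $\rho_i>\rho_*$, Lemma~\ref{fold} turns $u_i$ into a word $u_{i+1}$ mapping $B$ into a ball of radius $\rho_{i+1}$. By induction,
$$|u_i|\le4K_0n^3(\ln n)/\rho_i^2,$$
since $(2\cdot4+1)/\rho_i^2=4/\rho_{i+1}^2$. For the first $i$ with $\rho_i\le\rho_*$ we have $\rho_i>2\rho_*/3$, so $|u_i|\le9K_0n\rho_*$. By Lemma~\ref{contract}, at most $3n\rho_*$ further letters collapse $Bu_i$.
\end{proof}

\begin{Theorem}\label{strong}
Let a strongly connected synchronizing automaton $A$ weakly respect the intervals of a digraph whose sc-components have sizes $c_1,\dots,c_n$. Then
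$$\rt(A)\le\rt(A/{\sim})+\sum_{i=1}^n(c_i-1)^2+Kn^{5/3}(\ln n)^{1/3}.$$
For all $n$ and $c$ there is such an automaton with $c_1=\dots=c_n=c$, $\rt(A/{\sim})=0$ and $\rt(A)\ge n(c-1)^2$.
\end{Theorem}

\begin{proof}
For $n=1$ the bound is Lemma~\ref{fibre}. For $n\ge2$, combine that lemma with Proposition~\ref{fast} applied to $A/{\approx}$.

For the example take $Q=\{1,\dots,n\}\times\Z_c$, and the digraph with edges $(i,q)\to(i,q+1)$ and $(i,0)\to(i+1,0)$. A letter $s$ sends $(i,q)$ to $(\min(i+1,n),q)$. Each letter $x$ of $\mathcal C_c$ sends $(n,q)$ to $(1,qx)$, and sends $(i,q)$ to $(1,q)$ for $i<n$. This automaton is strongly connected and synchronizing, and it respects the intervals. To collapse $\{1\}\times\Z_c$, one must apply at least $(c-1)^2$ letters of $\mathcal C_c$ while the first coordinate is $n$. Each such application needs $n-1$ new occurrences of $s$ before it.
\end{proof}

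\section{Corollaries and applications}

Setting $k=1$ in Theorem~\ref{main} gives an unconditional statement.

\begin{Cor}\label{connected}
Among synchronizing automata with $N$ states that respect the intervals of a weakly connected digraph with $n$ sc-components, the largest reset threshold is exactly $(N-n)^2+\binom n2$. The same holds for automata weakly respecting the intervals. All these automata satisfy the \Cerny{} conjecture.
\end{Cor}

If each letter preserves or reverses a cyclic order, then the preimages of states under words are arcs. Such an automaton weakly respects the intervals of a directed cycle, so the corollary contains the result of \cite{AV} along with that of \cite{Epp}.

Dropping density enlarges the class even for strongly connected automata under the original definition. Let $N\ge4$, and let the transition monoid of $A$ consist of all nondecreasing and all nonincreasing maps of $\{1,\dots,N\}$ to itself. Then $A$ respects the intervals of the path $1\leftrightarrow2\leftrightarrow\dots\leftrightarrow N$. Suppose that it also respects those of a weakly connected scc-dense digraph $D$. Any ordered pair of distinct states can be mapped to any other, so $D$ is strongly connected by (i). By density, after reversing $D$ if necessary, $3\in[1,2]$. Applying (ii) along words that send $1,2,3$ to $2,3,4$ and to $3,2,1$, we get $4\in[2,3]$ and $1\in[3,2]$. A word that sends $3$ to $2$ and fixes the other states now contradicts Lemma~\ref{weak}.

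Theorem~\ref{main} can be iterated, as the main theorem of \cite{GK} is in that paper.

\begin{Cor}
Let $A_0,\dots,A_\ell$ be synchronizing automata. Suppose that each $A_i$ with $i<\ell$ weakly respects the intervals of a digraph, and that $A_{i+1}$ is its quotient by the wc-components. If $A_\ell$ satisfies the \Cerny{} conjecture, then so does $A_0$.
\end{Cor}

In the recursive form given in \cite{GK}, an automaton is \emph{weakly monotonic} if it has one state, or if it preserves a nontrivial partial order such that the quotient by the components is weakly monotonic. The best published bound that we know of in the strongly connected case is Volkov's quadratic one \cite{Vol1}.

\begin{Cor}\label{wm}
Every strongly connected weakly monotonic automaton with $n$ states has a reset word of length $O(n^{5/3}\log^{1/3}n)$.
\end{Cor}

\begin{proof}
Put $g(n)=n^{5/3}(\ln n)^{1/3}$. We prove the bound $2Kg(n)+n$ by induction, the case $n=1$ being trivial. Let the order have $k<n$ components. By induction, a word of length at most $2Kg(k)+k$ takes all states into one component. If $n<2k$, then some component is a singleton, and $n-k$ more letters suffice by Lemma~\ref{scorder}. If $n\ge2k$, then $2g(k)\le g(n)$, and $Kg(n)$ more letters suffice by Proposition~\ref{fast}.
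\end{proof}

We do not know whether the exponent $5/3$ is optimal, or whether Corollary~\ref{wm} holds with a linear bound. As for the hypotheses of Theorem~\ref{main}, every automaton satisfies (i) and (ii) for the complete digraph. Removing (iii) would therefore amount to proving the \Cerny{} conjecture itself.

\begin{thebibliography}{99}

\bibitem{ADDJS} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph and J. Soares, On sparse spanners of weighted graphs, \emph{Discrete Comput. Geom.} 9 (1993), 81--100.

\bibitem{AV} D. S. Ananichev and M. V. Volkov, Some results on \Cerny{} type problems for transformation semigroups, in: \emph{Semigroups and Languages}, World Scientific, 2004, 23--42.

\bibitem{Cer} J. \Cerny, Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi, \emph{Mat.-Fyz. \v{C}as. Slovensk. Akad. Vied} 14 (1964), 208--216.

\bibitem{Epp} D. Eppstein, Reset sequences for monotonic automata, \emph{SIAM J. Comput.} 19 (1990), 500--510.

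\bibitem{GK} M. Grech and A. Kisielewicz, The \Cerny{} conjecture for automata respecting intervals of a directed graph, \emph{Discrete Math. Theor. Comput. Sci.} 15:3 (2013), 61--72; arXiv:1207.2556.

\bibitem{Man} J. F. Manning, Geometry of pseudocharacters, \emph{Geom. Topol.} 9 (2005), 1147--1185.

\bibitem{RV} E. Rodaro and R. Venturi, On the structure of possible minimal counterexamples to the \Cerny{} conjecture, arXiv:2612.02285.

\bibitem{Rys} I. Rystsov, Reset words for commutative and solvable automata, \emph{Theoret. Comput. Sci.} 172 (1997), 273--279.

\bibitem{Tra} A. N. Trahtman, The \Cerny{} conjecture for aperiodic automata, \emph{Discrete Math. Theor. Comput. Sci.} 9:2 (2007), 3--10.

\bibitem{Vol1} M. V. Volkov, Synchronizing automata preserving a chain of partial orders, \emph{Theoret. Comput. Sci.} 410 (2009), 3513--3519.

\bibitem{Vol} M. V. Volkov, List of results on the \Cerny{} conjecture and reset thresholds for synchronizing automata, arXiv:2508.15655.

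\bibitem{Zhu} Y. Zhu, The \Cerny{} conjecture for one-cluster automata via annular spectral descent, arXiv:2607.19675.

\end{thebibliography}

\end{document}
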